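\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\Z}{\mathbb Z}

\title[The Merkurjev--Suslin theorem for semi-local rings]{A short proof of the Merkurjev--Suslin theorem\\ for semi-local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoobler proved that the Galois symbol $K_2(A)/n\to H^2(A,\mu_n^{\otimes2})$ is an isomorphism for every semi-local ring $A$ in which $n$ is invertible. We give a short deduction of this theorem from the case of fields. After adjoining variables, a Galois extension of $A$ is pulled back from a Galois extension of a semi-local principal ideal domain. This observation replaces the higher-dimensional Gersten theorems, the henselization and the rigidity theorem used in earlier proofs.
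\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$. Rings are commutative and need not be noetherian. A ring is \emph{semi-local} if it has finitely many maximal ideals, and its \emph{residue fields} are its quotients by these ideals. Fields count as principal ideal domains (PIDs). Cohomology of rings is \'etale cohomology, and $K_i$ is Quillen's $K$-theory.

For a $\Z[1/n]$-algebra $A$ and $a\in A^\times$, let $(a)\in H^1(A,\mu_n)$ be the Kummer class. The \emph{Galois symbol} is the natural homomorphism
\[
h_A\colon K_2(A)/n\longrightarrow H^2(A,\mu_n^{\otimes2}),\qquad h_A\{a,b\}=(a)\cup(b).
\]
It is defined for every $\Z[1/n]$-algebra, as the negative of the Chern class $c_{2,2}$ of \cite{So}. We use only its naturality and its value on symbols.

\begin{theorem}[{Hoobler \cite[Theorem 3]{Ho}}]
If $A$ is a semi-local ring and $n$ is prime to its residue characteristics, then $h_A$ is an isomorphism.
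\end{theorem}

\subsection*{Previous work}
For fields this is the theorem of Merkurjev and Suslin \cite{MS}. Hoobler passes from fields to semi-local rings in two stages. He first treats rings essentially smooth over a field or a Dedekind ring. In mixed characteristic this requires a semi-local version of the Gersten resolution for $K$-theory with finite coefficients, due to Gillet--Levine and Gillet \cite{GL,Gi}. It also requires Gersten injectivity for $H^2(-,\mu_n^{\otimes2})$, which he proves for odd $n$ and takes from unpublished work of Gillet in general. He then writes $A$ as a quotient of a smooth ring, henselizes along the kernel, and applies the affine analogue of proper base change of Gabber and Strano \cite{Ga2,Str}.

See \cite{Le,Ka} for earlier related work. Kerz \cite{Ke1} obtained the analogue for Milnor $K$-theory in all degrees, for semi-local rings containing an infinite field. L\"uders \cite{Lu} proved surjectivity in all degrees for local algebras over an excellent discrete valuation ring. These two proofs also go through Gersten theorems and henselization. I know of no earlier proof of the full theorem that avoids this route.

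\subsection*{What is new}
The statement is Hoobler's, and the contribution here is the proof. An element of the kernel or cokernel of $h_A$ can be described by cohomology classes of a finite Galois group $G$. A linear change of variables (Lemma~\ref{generic}) realizes these classes over a semi-local PID, where the theorem follows quickly from the field case. We then specialize the variables.

The argument needs no geometric presentation lemma, no Gersten or purity theorem in dimension greater than one, no henselization and no rigidity theorem. It treats all $n$ and all characteristics together. Like Hoobler, we take the theorem for fields as given. We do not treat the two other applications in \cite{Ho}.

The generic extension in Lemma~\ref{generic} is a form of Noether's classical construction; compare \cite{Sa}. First \cite{Fi} combined versal torsors with Hoobler's theorem to bound symbol lengths, whereas here a generic torsor proves that theorem. The use of transfers and rational function rings to handle finite residue fields follows \cite{Ke2}. The norm argument in Lemma~\ref{pid} is Gillet's \cite{Gi}; see also \cite[Appendix B]{CHK}.

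\subsection*{Results used}
We use the formal properties of $K$-theory, \'etale cohomology and Galois extensions of rings, and the following four facts.

\begin{enumerate}
\item[(MS)] For a field $F$ in which $n$ is invertible, $h_F$ is an isomorphism \cite{MS}.

\item[(S)] $K_2$ of a semi-local ring is generated by symbols $\{a,b\}$ of units \cite{St,SD}. We need this only when the residue fields are infinite, and for fields.

\item[(L)] Let $R$ be a semi-local PID containing $1/n$, with fraction field $F$. Let $v$ run over its nonzero primes, with residue fields $k_v$. There are exact localization sequences
\begin{gather*}
K_3F\xrightarrow{\partial}\bigoplus_v K_2k_v\to K_2R\to K_2F\xrightarrow{\partial}\bigoplus_v k_v^\times,\\
H^1(F,\mu_n^{\otimes2})\xrightarrow{\partial}\bigoplus_v\mu_n(k_v)\to H^2(R,\mu_n^{\otimes2})\to H^2(F,\mu_n^{\otimes2})\xrightarrow{\partial}\bigoplus_v k_v^\times/n.
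\end{gather*}
In both theories, the product of a class $u$ over $R_v$ with the class of $\pi\in F^\times$ has residue $\pm v(\pi)\bar u$ at $v$, where the sign depends only on the degree and on conventions. Transfer along a finite \'etale extension of $R$ is compatible with these sequences, so that $\partial_vN=\sum_{w\mid v}N_{k_w/k_v}\partial_w$. See \cite[\S V.6]{We}, \cite[\S III.1]{So} and \cite[\S3.3]{CT}.

\item[(Br)] For a $\Z[1/n]$-algebra $A$, every class in the image of $H^2(A,\mu_n)\to H^2(A,\mathbb G_m)$ is represented by an Azumaya algebra. This is a special case of a theorem of Gabber \cite{Ga1}. The appendix gives a short direct proof, so that no difficulty is left in this citation.
\end{enumerate}

From now on, $A$ is a $\Z[1/n]$-algebra.

\section{Principal ideal domains}

\begin{lemma}\label{pid}
If $R$ is a semi-local PID containing $1/n$, then $h_R$ is an isomorphism.
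\end{lemma}

\begin{proof}
Every element of $k_v^\times$ lifts to $R^\times$. Multiplying symbols of such lifts by a generator of $v$ shows that both maps $\partial$ in the first sequence of (L) are onto. Thus $0\to K_2R\to K_2F\to\bigoplus k_v^\times\to0$ is exact. The snake lemma for multiplication by $n$ gives an exact sequence
\[
(K_2F)[n]\xrightarrow{\partial}\bigoplus_v\mu_n(k_v)\to K_2(R)/n\to K_2(F)/n\to\bigoplus_vk_v^\times/n.
\]

We claim that the first map is onto, both here and in the second sequence of (L). Let $\xi\in\mu_n(k_v)$ have order $m$, and put $E=F(\mu_m)$. The integral closure $S$ of $R$ in $E$ is a semi-local PID, finite \'etale over $R$, in which $v$ splits completely. Choose a prime $w=\pi S$ above $v$, so that $k_w=k_v$. Choose $z\in\mu_m(S)$ reducing to $\xi$ at $w$. The elements
\[
N_{E/F}\{z,\pi\}\in(K_2F)[n],\qquad N_{E/F}\bigl(z\cup(\pi)\bigr)\in H^1(F,\mu_n^{\otimes2})
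\]
have residue $\xi^{\pm1}$ at $v$ and trivial residue at the other primes. This proves the claim.

We obtain a diagram with exact rows
\[
\begin{CD}
0@>>>K_2(R)/n@>>>K_2(F)/n@>>>\bigoplus_vk_v^\times/n\\
@.@VVh_RV@VVh_FV@VV{\pm1}V\\
0@>>>H^2(R,\mu_n^{\otimes2})@>>>H^2(F,\mu_n^{\otimes2})@>>>\bigoplus_vk_v^\times/n.
\end{CD}
\]
It commutes by the residue formula in (L), since for each $v$ the group $K_2F$ is generated by the symbols $\{u,\pi\}$ with $u\in R_v^\times$ and $\pi\in F^\times$. By (MS), $h_F$ is an isomorphism. Hence so is $h_R$.
\end{proof}

\section{Adjoining variables}

Let $A$ be semi-local and $t=(t_1,\dots,t_d)$ with $d\ge 1$. A polynomial in $A[t]$ is \emph{primitive} if it is nonzero modulo every maximal ideal of $A$. Let $A(t)$ be the localization of $A[t]$ at the primitive polynomials. It is semi-local, and its residue fields are the fields $k(t)$, where $k$ runs over the residue fields of $A$.

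If every residue field has more than $\deg f$ elements, then a primitive polynomial $f$ takes a unit value on $A^d$. Indeed, it takes a nonzero value over each residue field, and the Chinese remainder theorem applies.

\begin{lemma}\label{special}
Let $\Phi(A)$ denote either $\ker h_A$ or $\coker h_A$. If $A$ is semi-local, then $\Phi(A)\to\Phi(A(t))$ is injective.
\end{lemma}

\begin{proof}
Suppose that $x\in\Phi(A)$ dies over $A(t)$. Since $\Phi$ commutes with filtered colimits, $x$ dies over $A[t][1/f]$ for some primitive $f$.

Choose a prime $\ell\nmid n$ that is invertible in $A$. The ring $C=A\otimes\Z[\zeta_{\ell^{r+1}}]$ is Galois over $A$ with group $\Delta\times\Gamma$, where $|\Delta|=\ell-1$ and $|\Gamma|=\ell^r$. So $B=C^\Delta$ is semi-local and Galois over $A$ with group $\Gamma$. Each residue field $k$ of $B$ has an extension of degree at most $\ell-1$ containing $\ell^{r+1}$ distinct roots of unity. Hence $|k|>\deg f$ if $r$ is large. For such an $r$, the polynomial $f$ takes a unit value over $B$. Then $A\to B$ factors through $A[t][1/f]$, and $x$ dies over $B$.

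It remains to see that $\Phi(A)\to\Phi(B)$ is injective. As $|\Gamma|$ is prime to $n$, restriction gives isomorphisms
\[
K_2(A)/n\cong(K_2(B)/n)^\Gamma,\qquad H^2(A,\mu_n^{\otimes2})\cong H^2(B,\mu_n^{\otimes2})^\Gamma.
\]
The second follows from the Hochschild--Serre spectral sequence. For the first, $B$ is free over $A$ and $B\otimes_AB\cong\prod_\Gamma B$, so the two composites of restriction and transfer are $|\Gamma|$ and $\sum_{\gamma\in\Gamma}\gamma$. The map $h_B$ is equivariant by naturality, and taking invariants is exact on $(\Z/n)[\Gamma]$-modules. Therefore $\Phi(A)=\Phi(B)^\Gamma$.
\end{proof}

\section{Galois extensions}

In this section $A$ is connected and semi-local, with infinite residue fields. Put $\Lambda=\Z[\zeta_n]$ and $M=\mu_n(\Lambda)$. Let $\widetilde A$ be a separable closure of $A$, that is, the union of its connected finite Galois extensions. Fix a homomorphism $\Lambda\to\widetilde A$. Call a finite Galois subextension $B/A$ \emph{admissible} if it contains the image of $\Lambda$. Its Galois group $G$ then acts on $\Lambda$ and $M$ through the cyclotomic character, and $\Lambda\to B$ is equivariant.

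For any $G$-Galois extension $S'/S$ of $\Z[1/n]$-algebras with an equivariant homomorphism $\Lambda\to S'$, there are inflation maps
\[
\Inf_S\colon H^i(G,M^{\otimes j})\longrightarrow H^i(S,\mu_n^{\otimes j}).
\]
They respect cup products, and they are natural for equivariant homomorphisms of $\Lambda$-algebras. The next lemma is a standard consequence of (Br).

\begin{lemma}\label{finite}
For $i=1,2$, inflation induces an isomorphism
\[
\varinjlim_B H^i(G,M^{\otimes j})\cong H^i(A,\mu_n^{\otimes j}),
\]
where $B$ runs over the admissible extensions of $A$.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence, it suffices to show that $H^i(\widetilde A,\mu_n)=0$ for $i=1,2$. So we must kill each $\alpha\in H^i(B,\mu_n)$ on a finite \'etale cover of $B$. For $i=1$, use the torsor that $\alpha$ classifies.

For $i=2$, let $D$ be an Azumaya $B$-algebra representing the image of $\alpha$ in $H^2(B,\mathbb G_m)$. The discriminant of the reduced characteristic polynomial is a primitive polynomial function on the free module $D$, so it takes a unit value at some $u\in D$. Let $p$ be the reduced characteristic polynomial of $u$. Then $B'=B[T]/(p)$ is a finite \'etale cover of $B$, over which $p(X)=(X-\theta)q(X)$ with $q(\theta)$ a unit.

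By Cayley--Hamilton, $e=q(u)/q(\theta)$ is an idempotent of $D'=D\otimes_BB'$. On each geometric fibre it is the rank one projector onto the $\theta$-eigenspace of $u$. Hence $D'\cong\End_{B'}(D'e)$ is split. Since $\Pic B'=0$, the Kummer sequence shows that $\alpha$ dies over $B'$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{generic}
Let $B/A$ be admissible, with group $G$ of order $d$, and let $t=(t_1,\dots,t_d)$. There are a semi-local PID $R$ containing $1/n$, a $G$-Galois extension $R'/R$ with an equivariant homomorphism $\Lambda\to R'$, and a homomorphism $\varphi\colon R\to A(t)$ such that
\begin{equation}\label{key}
\varphi_*(\Inf_Rc)=(\Inf_Ac)_{A(t)}\qquad\text{for all }c\in H^i(G,M^{\otimes j}).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\Lambda[x_g:g\in G]$ be a polynomial ring. Extend the action of $G$ from $\Lambda$ to $P$ by $\sigma(x_g)=x_{\sigma g}$. Choose a basis $e_1,\dots,e_d$ of $B$ over $A$, and define an equivariant $\Lambda$-algebra homomorphism
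\[
\varphi\colon P\longrightarrow B\otimes_AA(t),\qquad x_g\longmapsto\sum_{i=1}^dg(e_i)\,t_i.
\]
Let $R'$ be obtained from $P$ by inverting all elements that $\varphi$ sends to units. Then $R'$ contains $1/n$, the group $G$ acts on $R'$, and $\varphi$ extends equivariantly to $R'$.

The ring $B\otimes_AA(t)$ is finite over $A(t)$. Its residue fields are therefore the fields $k(t)$, where $k$ runs over the finitely many residue fields of $B$. The matrix $(g(e_i))$ is invertible, since it is the matrix of the isomorphism $B\otimes_AB\cong\prod_GB$. So the images of the $x_g$ in $k(t)$ are algebraically independent over $k$, and
\[
\ker\bigl(P\to k(t)\bigr)=\mathfrak p_kP,\qquad\text{where }\mathfrak p_k=\ker(\Lambda\to k).
\]
Thus $R'$ is the semi-localization of $P$ at the primes $\mathfrak p_kP$. These have height at most one, because $\Lambda$ is a Dedekind domain. Hence $R'$ is a normal noetherian semi-local domain of dimension at most one.

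For $g\neq1$, the element $g(x_1)-x_1=x_g-x_1$ lies in no $\mathfrak p_kP$, so it is a unit of $R'$. All inertia groups are therefore trivial, and $R'$ is $G$-Galois over $R=(R')^G$ by \cite[Theorem 1.3]{CHR}. As a ring of invariants, $R$ is a normal domain. Since $R'$ is finite and faithfully flat over it, $R$ is also noetherian, semi-local and of dimension at most one. So $R$ is a PID.

On invariants, $\varphi$ restricts to a homomorphism $R\to A(t)$, and \eqref{key} is the naturality of inflation.
\end{proof}

\section{Proof of the theorem}

By Lemma~\ref{special} we may replace $A$ by $A(t_1)$, and so assume that its residue fields are infinite. Both sides of $h_A$ commute with finite products, so we may also assume that $A$ is connected.

\smallskip
\emph{Surjectivity.} Let $\alpha\in H^2(A,\mu_n^{\otimes2})$. By Lemma~\ref{finite}, $\alpha=\Inf_Ac$ for some admissible $B/A$ and some $c\in H^2(G,M^{\otimes2})$. Take $R$ and $\varphi$ from Lemma~\ref{generic}. By Lemma~\ref{pid}, $\Inf_Rc=h_R(y)$ for some $y$. By \eqref{key}, $\alpha_{A(t)}=h_{A(t)}(\varphi_*y)$. So the class of $\alpha$ in $\coker h_A$ dies over $A(t)$, and it is zero by Lemma~\ref{special}.

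\smallskip
\emph{Injectivity.} Let $x\in\ker h_A$. By (S), we can write $x=\sum_i\{a_i,b_i\}$. By Lemma~\ref{finite}, there are an admissible $B/A$ and classes $\alpha_i,\beta_i\in H^1(G,M)$ that inflate to $(a_i)$ and $(b_i)$. The class $c=\sum_i\alpha_i\cup\beta_i$ inflates to $h_A(x)=0$. By Lemma~\ref{finite} again, we may enlarge $B$ so that $c=0$.

Take $R$ and $\varphi$ from Lemma~\ref{generic} for this $B$. Since $\Pic R=0$, there are $a_i',b_i'\in R^\times$ with $(a_i')=\Inf_R\alpha_i$ and $(b_i')=\Inf_R\beta_i$. The element $y=\sum_i\{a_i',b_i'\}$ of $K_2(R)/n$ satisfies $h_R(y)=\Inf_Rc=0$. So $y=0$ by Lemma~\ref{pid}.

By \eqref{key}, the units $\varphi(a_i')$ and $a_i$ have the same Kummer class over $A(t)$, so they differ by an $n$th power. The same holds for $\varphi(b_i')$ and $b_i$. Hence $x_{A(t)}=\varphi_*y=0$, and $x=0$ by Lemma~\ref{special}. \qed

\appendix
\section{A direct proof of (Br)}

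This appendix can be skipped by a reader content to quote \cite{Ga1}. It uses the patching method of Quillen, which was applied to Brauer groups in \cite{Ho80,Ga1}.

Let $A$ be any $\Z[1/n]$-algebra and $\alpha\in H^2(A,\mu_n)$. Call an $A$-algebra a \emph{free cover} if it has a finite basis containing $1$. Free covers are stable under base change and composition.

It suffices to kill $\alpha$ on a free cover $B$. Indeed, there is then an invertible $\alpha$-twisted sheaf on $\Spec B$ (see \cite[\S2]{dJ} for twisted sheaves). Its direct image on $\Spec A$ is a locally free twisted sheaf of positive rank. The endomorphism algebra of this sheaf is an Azumaya algebra representing the image of $\alpha$ in $H^2(A,\mathbb G_m)$.

\smallskip
\emph{Step 1. For $f\in A$, every free cover of $A_f$ extends to a free cover of $A$.}
Take a basis $1,e_1,\dots,e_r$ and write $e_ie_j=c_{ij}+\sum_kc_{ij}^ke_k$. Replacing each $e_i$ by $f^Ne_i$ multiplies $c_{ij}$ by $f^{2N}$ and $c_{ij}^k$ by $f^N$. So we may lift these constants to $A$, symmetrically in $i$ and $j$. The coefficients of the resulting associators $(e_ie_j)e_k-e_i(e_je_k)$ vanish in $A_f$. A further rescaling multiplies them by $f^{2N}$ or $f^{3N}$, so for large $N$ it makes them vanish in $A$.

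\smallskip
\emph{Step 2. Every $\beta\in H^1(A,\mu_n)$ dies on a free cover.}
Let $\Spec C$ be the corresponding torsor. Then $C\otimes_AC\cong C^n$ as $A$-modules, so $x=[C]-n\in K_0(A)$ satisfies $x^2=-nx$. Elements of rank zero in $K_0(A)$ are nilpotent \cite[\S II.4]{We}, so $x$ is torsion. Write $C=A\cdot1\oplus Q$ as a module. Then $Q^a\oplus A^s$ is free for some $a\ge1$ and $s\ge0$. Let $N>s$ be a multiple of $a$. Absorbing the copies of $Q^a$ one at a time shows that
\[
C^N/(A\cdot1)\cong Q^N\oplus A^{N-1}
\]
is free. So the product algebra $C^N$ is a free cover, and it kills $\beta$.

\smallskip
\emph{Step 3. The set $I$ of those $f\in A$ for which $\alpha$ dies on a free cover of $A_f$ is an ideal.}
It contains $0$ and is stable under multiplication by $A$. Let $f,g\in I$. To show that $f+g\in I$, replace $A$ by $A_{f+g}$, so that $\Spec A=D(f)\cup D(g)$. By Step 1, after passing to a free cover of $A$ we may assume that $\alpha$ vanishes over both $A_f$ and $A_g$. By Mayer--Vietoris, $\alpha$ is then the boundary of some $\beta\in H^1(A_{fg},\mu_n)$. Steps 2 and 1 give a free cover $B$ of $A$ such that $\beta$ dies over $B_{fg}$. By naturality of the boundary map, $\alpha$ dies over $B$.

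\smallskip
\emph{Step 4. We have $I=A$.}
Let $\mathfrak p$ be a prime of $A$. The class $\alpha$ vanishes \'etale locally. So it dies over a standard \'etale algebra $E=(A_f[T]/(p))[1/g]$, where $f\notin\mathfrak p$, the polynomial $p$ is monic, and $g\in A_f[T]$. Since \'etale maps are open, we may assume that $\Spec E\to\Spec A_f$ is onto.

Adjoining roots one at a time gives a free cover $B$ of $A_f$ over which $p=\prod_i(T-\theta_i)$. By surjectivity, the elements $g(\theta_i)$ generate the unit ideal of $B$. The algebra $E$ maps to each $B[1/g(\theta_i)]$, so $\alpha$ dies over these rings. By Step 3 applied to $B$, the class $\alpha$ dies on a free cover of $B$. Hence $f\in I$, and $I\not\subset\mathfrak p$. As $\mathfrak p$ was arbitrary, $1\in I$. \qed

\end{document}
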